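\documentclass[aps,pra,preprint,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dV}{d_V}

\begin{document}

\title{A finite first-class action and the conservation laws of theories with coupling constants as conserved charges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A coupling constant becomes a conserved charge when it is replaced by a scalar field paired with a higher-form gauge field. The pair brings second-class constraints with it, and their recent conversion in Maxwell theory required an infinite tower of fields. We show that one scalar per coupling is enough. The resulting action is local and covariant, and it has no second-class constraints beyond those of the theory at fixed couplings. It is therefore fully first class for the Maxwell, Einstein--Maxwell and Einstein--Yang--Mills theories. We then determine the local conservation laws of every form degree, for an arbitrary bosonic Lagrangian, in terms of those at fixed couplings. The extension adds none. The promotion of the couplings adds a conserved current exactly for each change of couplings that a local field redefinition can undo. Up to multiplication by conserved scalars, Maxwell theory gains one current, Einstein--Maxwell theory gains two, and four-dimensional Yang--Mills theory gains none.
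\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In extended black hole thermodynamics, parameters of the action are varied together with the mass and the charges. The best-known case is the cosmological constant~\cite{KRT}. Such variations are natural when the parameter is an integration constant. In $n$ dimensions this is achieved for the cosmological constant by an $(n-1)$-form gauge field~\cite{ANT,HT}, and for a general coupling by pairing such a field with a scalar~\cite{MMO,HajT}. The mechanism has recently been formulated in the presymplectic BV--AKSZ language~\cite{DDG} and modified so that the scalars propagate~\cite{HajT2}. Canonical analyses of gravity with promoted constants can be found in Refs.~\cite{Kluson,BOT}.

Cheong, Eune, Kim, and Nam~\cite{CEKN} studied the constraints of Maxwell theory with a promoted coupling and found a second-class pair. They applied the Batalin--Fradkin--Tyutin (BFT) method~\cite{BFT}. Each step produced a new second-class pair, so their first-class action contains infinitely many scalars and vectors. They argued from the existence of a unitary gauge that the extension carries no new charges, and they left the Einstein--Maxwell theory for future work. This raises three questions. Is there a first-class action with finitely many fields? Does it exist beyond Maxwell theory? What is the complete set of conserved charges?

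In this paper we answer these questions. We replace the tower by a single scalar, and we prove that one scalar per coupling works for a general class of Lagrangians that includes gravity. We then prove that the extension adds no charges, and we find all the conservation laws that the promotion itself creates. They correspond to the couplings that are inessential in Weinberg's sense~\cite{Weinberg}.

Several ingredients come from earlier work. Converting constraints by shifting a variable by the derivative of another was proposed by Deriglazov and Kuznetsova~\cite{DK}; we use a Stueckelberg version of that shift. Cerdeira and Ort\'in~\cite{CO} used scaling transformations, including those of promoted couplings, to write on-shell Lagrangians as total derivatives. Our explicit currents are of that scaling type, and what we add is the converse and the completeness of the list. The cohomological argument is a relative version of the method of Vinogradov's spectral sequence, described in Ref.~\cite{Verb}. Related results for gauge theories, free $p$-forms and potential systems are in Refs.~\cite{BBH,HKS,KP}.

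In Sec.~\ref{sec:coupling} we define the theories, and in Sec.~\ref{sec:Dirac} we recall the origin of the second-class pair. The finite embedding is constructed in Sec.~\ref{sec:embedding}, and its gauge symmetries are given in Sec.~\ref{sec:gauge}. In Sec.~\ref{sec:charges} we classify the conservation laws, and in Sec.~\ref{sec:examples} we apply the classification to three theories. Section~\ref{sec:conclusion} contains the conclusion and discussion.

\section{Coupling constants as conserved charges}
\label{sec:coupling}

We work in $n\ge3$ dimensions with signature $(-,+,\dots,+)$. Let $\cL_0(\phi;\sigma)$ be a Lagrangian density for bosonic fields $\phi^I$ that depends smoothly on couplings $\sigma^a$, $a=1,\dots,N$, in an open set $U\subset\mathbb{R}^N$. The metric may be fixed or may be one of the $\phi^I$. The couplings are promoted to fields by the action~\cite{MMO,HajT}
\begin{equation}
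S[\phi,\sigma,\chi]=\int d^nx\,\bigl[\cL_0(\phi;\sigma)-\chi_a^\mu\,\partial_\mu\sigma^a\bigr],
\label{S}
\end{equation}
where the $\chi_a^\mu$ are vector densities. The equations of motion are equivalent to
\begin{equation}
\partial_\mu\sigma^a=0,\qquad E_I(\phi;\sigma)=0,\qquad \partial_\mu\chi_a^\mu+\ell_a=0 .
\label{eom}
\end{equation}
Here $E_I$ are the Euler--Lagrange expressions at fixed couplings and $\ell_a=\partial\cL_0/\partial\sigma^a$. Thus each $\sigma^a$ is a conserved scalar.

Our main examples are the Maxwell and Einstein--Maxwell theories,
\begin{align}
\cL_0&=-\tfrac14\sigma F_{\mu\nu}F^{\mu\nu}, \label{Maxwell}\\
\cL_0&=\sqrt{-g}\,\bigl(\kappa R-\tfrac14\sigma F_{\mu\nu}F^{\mu\nu}-\rho\bigr), \label{EM}
\end{align}
with $\sigma=1/e^2>0$, $\kappa=1/16\pi G>0$ and vacuum energy $\rho$. For Eq.~\eqref{Maxwell} in $n=4$, the action~\eqref{S} is that of Ref.~\cite{CEKN}, up to the signature, a total derivative and a factor of $4$ in $\chi^\mu$.

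\section{Constraint structures}
\label{sec:Dirac}

In the Maxwell case, the action~\eqref{S} is linear in $\dot\sigma$ and contains no $\dot\chi^\mu$. Its primary constraints~\cite{Dirac} therefore include
\begin{equation}
\Omega_1=p_\sigma+\chi^0\approx0,\qquad \Omega_2=p_{\chi0}\approx0,\qquad
\{\Omega_1(\mathbf{x}),\Omega_2(\mathbf{y})\}=\delta(\mathbf{x}-\mathbf{y}).
\label{pair}
\end{equation}
This is the second-class pair of Ref.~\cite{CEKN}. It arises because the momentum of $\sigma$ is a coordinate. The multipliers introduced in that work to obtain a covariant action again appear in terms of first order in derivatives, and so they recreate the pair. We shall avoid this by making the momentum of $\sigma$ depend on a new velocity.

For the general Hamiltonian analysis we make two assumptions.

(i) For position-dependent $\sigma^a$, and up to a total derivative,
\begin{equation}
\cL_0=\cL(\phi,\dot\phi;\sigma)+\partial_\mu\sigma^a\bigl(v^\mu_{aI}\dot\phi^I+b^\mu_a\bigr).
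\label{split}
\end{equation}
The functions $\cL$, $v$ and $b$ depend on $\sigma$, on $\phi$ and on spatial derivatives of $\phi$. Only $\cL$ depends on $\dot\phi$, and it contains no derivatives of $\dot\phi$.

(ii) At fixed couplings, the Dirac algorithm for $\cL$ is regular and terminates. Its ranks are constant on $U$, and its constraints and Hamiltonian are local functions that are smooth in $\sigma$.

We write $C_A(\phi,p;\sigma)$ for the primary constraints of $\cL$ and $\cH_0(\phi,p;\sigma)$ for its canonical Hamiltonian density.

The second term in Eq.~\eqref{split} is needed when Newton's constant is promoted. If $n^\mu$ is the unit normal to the time slices, then
\begin{equation}
\sqrt{-g}\,R=\cL_{\rm ADM}+\partial_\mu Y^\mu,\qquad
Y^\mu=2\sqrt{-g}\,\bigl(n^\mu\nabla_\nu n^\nu-n^\nu\nabla_\nu n^\mu\bigr).
\end{equation}
The trace of the extrinsic curvature is affine in the velocities, and the acceleration of the normal contains none. Hence $-Y^\mu\partial_\mu\kappa$ has the required form. The theories~\eqref{Maxwell} and~\eqref{EM} and their Yang--Mills versions thus satisfy (i) and (ii), and at fixed couplings all their constraints are first class.

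\section{Finite first-class embedding}
\label{sec:embedding}

We introduce one scalar $\theta_a$ for each coupling and define
\begin{equation}
\tilde S=\int d^nx\,\Bigl[\cL_0(\phi;\sigma)-\partial_\mu\sigma^a\bigl(\chi_a^\mu+\gamma^{\mu\nu}\partial_\nu\theta_a\bigr)\Bigr],
\qquad \gamma^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}.
\label{Stilde}
\end{equation}
The time slices are spacelike, so $\gamma^{00}\ne0$.

Consider Maxwell theory first. The momenta are
\begin{equation}
\pi^0=0,\quad \pi^i=\sigma F_{0i},\quad p_{\chi\mu}=0,\quad p_\sigma=\dot\theta-\chi^0,\quad p_\theta=\dot\sigma .
\end{equation}
The last two relations can now be solved for the velocities. The canonical Hamiltonian density is
\begin{equation}
\tilde\cH=\frac{\pi^i\pi^i}{2\sigma}+\frac{\sigma}{4}F_{ij}F_{ij}-A_0\partial_i\pi^i
+p_\theta(p_\sigma+\chi^0)+\partial_i\sigma\,(\chi^i+\partial_i\theta).
\end{equation}
Preserving the primary constraints $\pi^0$, $p_{\chi0}$ and $p_{\chi i}$ gives, respectively,
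\begin{equation}
\partial_i\pi^i\approx0,\qquad p_\theta\approx0,\qquad \partial_i\sigma\approx0 .
\end{equation}
The time derivatives of these are $0$, $\partial_i\partial_i\sigma$ and $\partial_ip_\theta$, so the algorithm stops. All Poisson brackets among the constraints vanish identically.

In $n=4$ there are ten fields. For each nonzero Fourier mode there are eight independent first-class constraints, which leaves the two photon polarizations. The constant mode of $\sigma$ is unconstrained and is the coupling charge.

We now treat the general case. Equations~\eqref{split} and~\eqref{Stilde} give
\begin{align}
p^a_{\chi\mu}&=0, &
p_{\sigma a}&=v^0_{aI}\dot\phi^I+b^0_a-\chi_a^0-\gamma^{0\nu}\partial_\nu\theta_a, \nonumber\\
p^a_\theta&=-\gamma^{0\nu}\partial_\nu\sigma^a, &
p_I&=\frac{\partial\cL}{\partial\dot\phi^I}+v^\mu_{aI}\,\partial_\mu\sigma^a .
\label{momenta}
\end{align}
Define the phase-space functions
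\begin{equation}
u^a_0=-\frac{p_\theta^a+\gamma^{0i}\partial_i\sigma^a}{\gamma^{00}},\qquad
u_i^a=\partial_i\sigma^a,\qquad
P_I=p_I-v^\mu_{aI}u_\mu^a .
\end{equation}
The relation for $p_\theta^a$ says that $\dot\sigma^a=u_0^a$, and the relation for $p_{\sigma a}$ determines $\dot\theta_a$. The relation for $p_I$ becomes $P_I=\partial\cL/\partial\dot\phi^I$, which is the Legendre map of $\cL$. The primary constraints are therefore exactly
\begin{equation}
p^a_{\chi\mu}\approx0,\qquad C_A(\phi,P;\sigma)\approx0 .
\end{equation}
The terms containing $\dot\theta_a$ cancel in the Legendre transformation, and we obtain
\begin{equation}
\tilde\cH=\cH_0(\phi,P;\sigma)+u_0^a\,p_{\sigma a}
+u_\mu^a\bigl(\chi_a^\mu+\gamma^{\mu i}\partial_i\theta_a-b_a^\mu\bigr).
\label{Htilde}
\end{equation}
Since $\chi_a^\mu$ occurs only in the last term, preserving $p^a_{\chi\mu}$ gives $u_\mu^a\approx0$. The new sector thus has the constraints
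\begin{equation}
T=\bigl(p^a_{\chi\mu},\;p_\theta^a,\;\partial_i\sigma^a\bigr)\approx0 .
\label{T}
\end{equation}

Let $\cA$ be the space of smeared local functionals of $(\phi,p,\sigma)$ alone. Let $\cI$ be the space of smeared local functionals on the full phase space in which every term contains a $T$ or a spatial derivative of a $T$. Three facts determine the rest of the algorithm.

First, neither the $T$'s nor the elements of $\cA$ depend on $\chi$, $\theta$ or $p_\sigma$. The $T$'s therefore commute with each other and with $\cA$, and the Leibniz rule gives
\begin{equation}
\{\cA+\cI,\;\cI\}\subset\cI .
\label{ideal}
\end{equation}

Second, for $F,G\in\cA$ only the pair $(\phi,p)$ contributes to the bracket. The result differs from the bracket $\{F,G\}_\sigma$ at fixed couplings only by terms in which a spatial derivative acts on $\sigma$. Hence
\begin{equation}
\{F,G\}=\{F,G\}_\sigma \mod \cI .
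\label{bracket}
\end{equation}

Third, $u_\mu^a$ is linear in the $T$'s. By Taylor's formula, $P$ may be replaced by $p$ in $\cH_0$ and $C_A$ modulo $\cI$. By Eq.~\eqref{Htilde}, the primary Hamiltonian $\tilde H_{\rm p}$ then equals, modulo $\cI$, the primary Hamiltonian $H_{\rm p}$ at fixed couplings.

It follows that $\{T,\tilde H_{\rm p}\}\in\cI$, so the $T$'s impose no further condition. For any constraint $G(\phi,p;\sigma)$ we have
\begin{equation}
\{G,\tilde H_{\rm p}\}=\{G,H_{\rm p}\}_\sigma \mod \cI .
\end{equation}
By induction on the stage of the algorithm, the remaining constraints and the conditions on the multipliers are those at fixed couplings. By Eqs.~\eqref{ideal} and~\eqref{bracket}, the matrix of brackets on the constraint surface is the fixed-coupling matrix bordered by zeros. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Under assumptions (i) and (ii), the constraints of $\tilde S$ are those of the theory at fixed couplings together with the first-class constraints~\eqref{T}. The two theories have the same second-class constraints. In particular, $\tilde S$ is fully first class for the Maxwell, Einstein--Maxwell and Einstein--Yang--Mills theories, with any of $e$, $G$ and $\rho$ promoted.}

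\section{Local gauge symmetries}
\label{sec:gauge}

The change of variables from $(\chi,\theta)$ to $(X,\theta)$, with
\begin{equation}
X_a^\mu=\chi_a^\mu+\gamma^{\mu\nu}\partial_\nu\theta_a ,
\label{X}
\end{equation}
is local and has a local inverse. It gives $\tilde S[\phi,\sigma,\chi,\theta]=S[\phi,\sigma,X]$. Every symmetry of $S$ therefore lifts to $\tilde S$. The transformations of the new sector are
\begin{equation}
\delta\theta_a=\alpha_a,\qquad
\delta\chi_a^\mu=\partial_\nu\Lambda_a^{\mu\nu}-\gamma^{\mu\nu}\partial_\nu\alpha_a ,
\end{equation}
with arbitrary $\alpha_a$ and antisymmetric $\Lambda_a^{\mu\nu}$. In Maxwell theory these and $\delta A_\mu=\partial_\mu\lambda$ are generated by
\begin{equation}
G=\int d^{n-1}x\,\Bigl[\dot\lambda\,\pi^0-\lambda\,\partial_i\pi^i+\alpha\,p_\theta
+(\partial_\nu\Lambda^{\mu\nu}-\partial^\mu\alpha)\,p_{\chi\mu}-\Lambda^{0i}\partial_i\sigma\Bigr],
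\end{equation}
in which every constraint appears.

The choice $\alpha_a=-\theta_a$ reaches the unitary gauge $\theta_a=0$ and fixes $\alpha_a$ completely. In this gauge $\tilde S$ is the action~\eqref{S}. In Maxwell theory, preserving $\theta\approx0$ requires $\dot\theta=p_\sigma+\chi^0=\Omega_1\approx0$. The pair~\eqref{pair} is thus the first-class constraint $p_{\chi0}$ together with its gauge condition.

For one coupling, the number of added fields cannot be reduced. An extension that adds no field and returns $S$ in the unitary gauge is $S$ itself, which has the pair~\eqref{pair}.

\section{Classification of conserved charges}
\label{sec:charges}

Assumptions (i) and (ii) are not needed in this section, and $\cL_0$ may contain derivatives of any finite order. Spacetime is a connected open set $\cD\subset\mathbb{R}^n$. A local function is a smooth function of $x$, of $\sigma$ and of finitely many derivatives of the fields. We impose neither polynomiality nor gauge invariance.

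Let $\cB$ be the algebra of local functions of $(x,\sigma,\phi)$ with constant $\sigma$, modulo the ideal generated by the $E_I$ and their total derivatives. Let $\tilde\cB$ be the corresponding on-shell algebra for $\tilde S$. The total derivatives $D_\mu$ define $d=dx^\mu D_\mu$ on forms with coefficients in either algebra.

The cohomology $H^p$ of $d$ consists of the conserved $p$-forms modulo trivial ones~\cite{BBH}. Degree $0$ gives conserved scalars, degree $n-2$ gives surface charges, and degree $n-1$ gives conserved currents. Thus $H^p(\cB)$ contains the conservation laws of the original theory that depend smoothly on the couplings. We want to compute $H^p(\tilde\cB)$.

We use the variables~\eqref{X}. The first equation in~\eqref{eom} removes all derivatives of $\sigma$, and the third can be solved for $\partial_0X_a^0$ and its derivatives. Hence $\tilde\cB$ is obtained from $\cB$ by adjoining unconstrained coordinates $y$. These are $\theta_a$ and $X_a^i$ with all their derivatives, and $X_a^0$ with its spatial derivatives. Each $D_\mu y$ is a constant linear combination of $y$'s plus an element of $\cB$.

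Let $\dV$ be the exterior derivative in the $y$'s alone. It anticommutes with $d$. Write $\Omega^{p,k}$ for the forms with coefficients in $\tilde\cB$ that have $p$ factors $dx$ and $k$ factors $\dV y$. The homotopy formula in $y$ preserves the ideal of the $E_I$, so the Poincar\'e lemma holds: a $\dV$-closed form is $\dV$-exact if $k>0$ and has coefficients in $\cB$ if $k=0$.

The real span $M$ of the $\dV y$ is a module over the polynomial ring $\cR=\mathbb{R}[\partial_0,\dots,\partial_{n-1}]$. It is generated by $\dV X_a^\mu$ and $\dV\theta_a$, with the relations $\partial_\mu\dV X_a^\mu=0$. So there is an exact sequence
\begin{equation}
0\to\cR^N\to\cR^{nN}\oplus\cR^N\to M\to0 .
\label{resolution}
\end{equation}
For any vector space $W$ with commuting operators $D_\mu$, let $H^q(W)$ be the cohomology of $dx^\mu D_\mu$ on $W$-valued forms. Tensor products are over $\mathbb{R}$, and $D_\mu$ acts on them by the Leibniz rule. Then
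\begin{equation}
H^q(W\otimes\cR)=0\quad(q<n),\qquad H^n(W\otimes\cR)\cong W .
\label{free}
\end{equation}
To see this, order the terms of a form by their degree in $\partial_\mu$. The part of $d$ that raises this degree is the Koszul differential $dx^\mu\partial_\mu$, which is exact in form degree $q<n$. The highest term of a closed form can therefore be removed by subtracting an exact form, and the first statement follows by induction. In degree $n$, integration by parts gives the isomorphism $w\otimes f(\partial)\mapsto f(-D)w$.

Now tensor the sequence~\eqref{resolution} with $W$ and take the long exact sequence in cohomology. By Eq.~\eqref{free}, $H^q(W\otimes M)$ vanishes for $q<n-1$. For $q=n-1$ it is the kernel of the map $\xi^a\mapsto-D_\mu\xi^a$ on $W^N$. Put
\begin{equation}
s=n-1,\qquad C_a=X_a^\mu\,(d^{n-1}x)_\mu,\qquad dC_a=-\ell_a\,d^nx .
\end{equation}
The connecting map sends $\xi^a\dV C_a$ to $\pm\xi^a$. We conclude that, for every $W$,
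\begin{equation}
H^q(W\otimes M)=0\quad(q<s),\qquad
H^s(W\otimes M)=\{\xi^a\,\dV C_a:\ \xi^a\in W,\ D_\mu\xi^a=0\},
\label{key}
\end{equation}
where each class determines the $\xi^a$ uniquely.

The rest of the argument uses only Eq.~\eqref{key}, the inequality $s\ge1$, the Poincar\'e lemma in $y$, and the fact that $dC_a$ has coefficients in $\cB$. The module $\Lambda^kM$ is a direct summand of $M^{\otimes k}$. Taking $W=\tilde\cB\otimes M^{\otimes(k-1)}$ in Eq.~\eqref{key} shows that
\begin{equation}
\text{every $d$-closed element of }\Omega^{q,k}\text{ with }q<s,\ k\ge1\text{ is $d$-exact.}
\label{rows}
\end{equation}
Here a $d$-exact form of degree $q=0$ is zero.

Next we show that, for $\omega\in\Omega^{p,k}$ with $p\le s$,
\begin{equation}
\dV\omega\ \text{is $d$-exact}\quad\Longrightarrow\quad
\omega=\beta+d\alpha\ \text{ with }\ \dV\beta=0 .
\label{descent}
\end{equation}
We use induction on $p$, for all $k$ at once. The case $p=0$ is immediate. For $p>0$, write $\dV\omega=d\eta$ with $\eta\in\Omega^{p-1,k+1}$. Then $\dV\eta$ is $d$-closed, and so it is $d$-exact by~\eqref{rows}. The induction hypothesis and the Poincar\'e lemma give $\eta=\dV\tau+d\alpha'$. Hence $\dV(\omega+d\tau)=0$, which proves~\eqref{descent}.

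We can now compare the two cohomologies.

\emph{Injectivity for $p\le s$.} Suppose that $\beta$ has coefficients in $\cB$ and that $\beta=d\alpha$ with $\alpha\in\Omega^{p-1,0}$. Then $\dV\alpha$ is $d$-closed, and so it is $d$-exact. By~\eqref{descent}, $\alpha=\beta'+d\alpha'$, where $\beta'$ has coefficients in $\cB$. Thus $\beta=d\beta'$ is already trivial in $\cB$.

\emph{Surjectivity for $p<s$.} If $\omega\in\Omega^{p,0}$ is closed, then $\dV\omega$ is $d$-exact by~\eqref{rows}. By~\eqref{descent}, $\omega$ is equivalent to a form with coefficients in $\cB$. In particular, $H^0(\tilde\cB)=H^0(\cB)$.

\emph{Degree $s$.} If $\omega\in\Omega^{s,0}$ is closed, Eq.~\eqref{key} with $W=\tilde\cB$ gives
\begin{equation}
\dV\omega=\xi^a\,\dV C_a+d\eta,\qquad \xi^a\in H^0(\tilde\cB)=H^0(\cB).
\end{equation}
The $\xi^a$ depend only on the class of $\omega$. Applying~\eqref{descent} to $\omega-\xi^aC_a$, we find
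\begin{equation}
\omega=\xi^aC_a+\beta+d\alpha ,
\end{equation}
where $\beta$ has coefficients in $\cB$. This form is closed if and only if $d\beta=-\xi^adC_a$. Its class comes from $H^s(\cB)$ if and only if $\xi^a=0$. We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{For $p\le n-2$, $H^p(\tilde\cB)=H^p(\cB)$. In degree $n-1$ the sequence}
\begin{equation}
0\to H^{n-1}(\cB)\to H^{n-1}(\tilde\cB)\to H^0(\cB)^N\to H^n(\cB)
\label{sequence}
\end{equation}
\emph{is exact, where the last map is $\xi\mapsto[\xi^a\ell_a\,d^nx]$. Thus every conserved current is equivalent to}
\begin{equation}
J^\mu=\xi^aX_a^\mu+K^\mu,\qquad K^\mu\in\cB,\qquad D_\mu K^\mu=\xi^a\ell_a ,
\label{current}
\end{equation}
\emph{with conserved scalars $\xi^a$. It is equivalent to a current of the original theory exactly when $\xi^a=0$.}
\medskip

The fields $\theta_a$ entered the proof only through the free summand in the sequence~\eqref{resolution}. The proof is unchanged if they are omitted, or if they are replaced by any collection of fields that drop out of the action. Hence $S$ and $\tilde S$ have the same conservation laws in every degree $p\le n-1$. The same holds for the tower of Ref.~\cite{CEKN}, when its two infinite sums and its added fields are taken as the independent variables. This proves the absence of additional charges asserted there.

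The condition in Eq.~\eqref{current} has a simple meaning. After integration by parts it says that
\begin{equation}
\xi^a\frac{\partial\cL_0}{\partial\sigma^a}+Q^IE_I=\text{total divergence}
\label{inessential}
\end{equation}
off shell, for some local functions $Q^I$. For $\xi^a=\xi^a(\sigma)$, the change $\delta\sigma^a=\xi^a$ is then undone by the field redefinition $\delta\phi^I=Q^I$. This is the definition of an inessential coupling~\cite{Weinberg}. When $\sigma$ depends on position, the remaining terms in $\delta S$ contain derivatives of $\sigma$ and are cancelled by a suitable $\delta X_a^\mu$. The current~\eqref{current} is the Noether current of the resulting symmetry.

\section{Maxwell, Einstein--Maxwell, and Yang--Mills theories}
\label{sec:examples}

For Maxwell theory, the groups $H^p(\cB)$ with $p\le n-2$ are well known at fixed coupling~\cite{BBH,HKS}. We derive them again in order to include the dependence on $\sigma$.

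The algebra $\cB$ is obtained from $\cB_0=C^\infty(\cD\times U)$ by adjoining the derivatives of $A_\mu$ that are independent on shell. Their differentials span a module $M_A=\cR^n/M'$, where $M'$ is generated by the Maxwell expressions $e^\mu=\partial_\nu F^{\mu\nu}$. A relation $z_\mu e^\mu=0$ with $z_\mu\in\cR$ means that $\partial^2z_\mu=\partial_\mu\partial^\nu z_\nu$. This implies $\partial_{[\mu}z_{\nu]}=0$, and so $z_\mu=f\partial_\mu$ with $f\in\cR$. The only relation is therefore $\partial_\mu e^\mu=0$, and $M'$ is the module in~\eqref{resolution} with $N=1$ and no $\theta$.

By Eq.~\eqref{free}, $H^q(W\otimes M_A)\cong H^{q+1}(W\otimes M')$ for $q\le n-2$. Thus Eq.~\eqref{key} holds for $M_A$ with $s=n-2$, $C={*F}$ and $dC=0$. The argument of Sec.~\ref{sec:charges} then applies to the pair $\cB_0\subset\cB$. Combining it with Result 2, we obtain on $\cD=\mathbb{R}^n$
\begin{equation}
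H^0(\tilde\cB)=\{f(\sigma)\},\qquad H^p(\tilde\cB)=0\quad(0<p<n-2),\qquad H^{n-2}(\tilde\cB)=\{f(\sigma)\,{*F}\}.
\end{equation}
On a general region one adds the $\sigma$-dependent closed forms on $\cD$. The form $\sigma\Lambda$ used in Ref.~\cite{CEKN} to measure $e$ outside a point charge is of this kind. The coupling and the electric charge therefore account for all the charges of degree below $n-1$. There is no magnetic charge here because $A_\mu$ is globally defined.

In degree $n-1$ there is one more. On shell, $\ell=-\frac14F_{\mu\nu}F^{\mu\nu}=-\frac12\partial_\mu(F^{\mu\nu}A_\nu)$, so
\begin{equation}
J^\mu=\chi^\mu+\partial^\mu\theta-\tfrac12F^{\mu\nu}A_\nu
\label{JMaxwell}
\end{equation}
is conserved. By Result 2 it is nontrivial, and every conserved current is a current of the original theory plus $f(\sigma)J^\mu$. Gauge transformations change $J^\mu$ by a trivial current. The current $\sigma J^\mu$ belongs to the symmetry $\delta\sigma=\sigma$, $\delta A_\mu=-\frac12A_\mu$, $\delta X^\mu=-X^\mu$. It vanishes on the static Coulomb solution used in Ref.~\cite{CEKN}.

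For the Einstein--Maxwell theory~\eqref{EM}, rescaling $A_\mu$ and rescaling $g_{\mu\nu}$ give two solutions of Eq.~\eqref{inessential}. The corresponding currents are
\begin{align}
J_1^\mu&=X_\sigma^\mu-\tfrac12\sqrt{-g}\,F^{\mu\nu}A_\nu ,\\
J_2^\mu&=(n-2)\kappa X_\kappa^\mu+(n-4)\sigma X_\sigma^\mu+n\rho X_\rho^\mu .
\end{align}
The second is conserved because $(n-2)\kappa\ell_\kappa+(n-4)\sigma\ell_\sigma+n\rho\ell_\rho=0$ is the trace of the Einstein equation.

Suppose that $\rho=0$ and that $\kappa$ and $\sigma$ are promoted. The two vectors $\xi$ are then a basis of $H^0(\cB)^2$. By Result 2, every conserved current is a current of the original theory plus $f_1J_1^\mu+f_2J_2^\mu$, with unique conserved scalars $f_1$ and $f_2$.

If $\rho$ is also promoted, a third current would require $D_\mu K^\mu=-f\sqrt{-g}$ with a nonzero conserved scalar $f$. When $f$ is a function of the couplings, no vector density $K^\mu$ built covariantly from $g_{\mu\nu}$ and $A_\mu$ satisfies this. Indeed, such a density vanishes on the maximally symmetric solution with $A_\mu=0$.

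Finally, consider Yang--Mills theory on four-dimensional Minkowski space, with a compact simple group and $\cL_0=-\frac14\sigma F_{\mu\nu}\cdot F^{\mu\nu}$. We use two published results. First, the conserved scalars at fixed coupling are constants~\cite{Verb,BBH}. Second, every generalized symmetry of the field equations equals
\begin{equation}
\zeta^\nu F_{\mu\nu}+\nabla_\mu\epsilon
\label{Poh}
\end{equation}
on shell, where $\zeta$ is a conformal Killing vector and $\epsilon$ is a Lie-algebra-valued local function. This is Theorem 1.1 of Ref.~\cite{Poh} for a compact simple algebra.

Suppose that a new current exists, and fix a value of $\sigma$ at which $\xi(\sigma)\ne0$. Equation~\eqref{inessential} gives $\cL_0=Q\cdot E$ up to a divergence, for some local $Q$. Taking the Euler--Lagrange derivative shows that $\delta_QE=0$ on shell, so $Q$ is a generalized symmetry.

The transformations~\eqref{Poh} preserve the four-dimensional action, and so they contribute only a divergence to $Q\cdot E$. The rest of $Q$ vanishes on shell. Since the Yang--Mills equations are regular~\cite{BBH}, it equals $ZE$ for a differential operator $Z$ with local coefficients. Hence $\cL_0=E\cdot ZE$ up to a divergence.

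Keep the terms quadratic in $A_\mu$, restrict to one colour component, and vary. This gives
\begin{equation}
\Delta=\Delta Z_0\Delta,\qquad (\Delta A)_\mu=\Box A_\mu-\partial_\mu\partial^\nu A_\nu ,
\label{PZP}
\end{equation}
where $Z_0$ is a linear differential operator whose coefficients may depend on $x$.

Take $A_\mu=\varepsilon_\mu e^{ikx}$ with $\varepsilon=(0,0,1,0)$ and $k=(k_0,k_1,0,0)$. Then $\Delta A=-k^2A$, so Eq.~\eqref{PZP} gives $\Delta Z_0A=A$ for $k^2\ne0$. The curl of $Z_0A$ has the form $f_{\mu\nu}(x,k)e^{ikx}$, with $f_{\mu\nu}$ polynomial in $k$. Taking the curl of $\Delta Z_0A=A$ yields the polynomial identity
\begin{equation}
(-k^2+2ik\cdot\partial+\Box)f_{\mu\nu}=i(k_\mu\varepsilon_\nu-k_\nu\varepsilon_\mu).
\end{equation}
The left side is either zero or of degree at least two in $k$, while the right side has degree one. This is a contradiction. Promoting the four-dimensional Yang--Mills coupling therefore creates no new current.

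\section{Conclusion and Discussion}
\label{sec:conclusion}

The second-class constraints that accompany promoted couplings are removed by the single term $-\sqrt{-g}\,g^{\mu\nu}\partial_\mu\sigma^a\partial_\nu\theta_a$. In Maxwell theory, one scalar replaces the two infinite towers of Ref.~\cite{CEKN}. The same construction settles the Einstein--Maxwell case raised there, with Newton's constant and the vacuum energy promoted as well. The original action is recovered in the gauge $\theta_a=0$, so the second-class pair reflects a choice of variables and not a loss of physical symmetry.

The extension carries no charges of its own. The promotion turns the couplings into conserved scalars, and by the sequence~\eqref{sequence} its only other effect on the conservation laws is one current for each inessential direction in the space of couplings. This distinguishes the Maxwell coupling, which is shifted by the Noether symmetry associated with Eq.~\eqref{JMaxwell}, from the four-dimensional Yang--Mills coupling, which has no such current.

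Our results are classical and concern bosonic fields in a fixed trivialization, so flux quantization is not taken into account. Result 1 applies to Lagrangians with higher time derivatives only after they are brought to the form~\eqref{split}, whereas Result 2 has no such restriction. Two points remain open. We have not shown that $N$ scalars are necessary when $N>1$. When the vacuum energy is promoted, we have excluded a third Einstein--Maxwell current only for covariant $K^\mu$ and coefficients that depend on the couplings alone.

\end{document}
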